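\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\ot}{\otimes}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\cD}{\mathcal D}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\begin{center}
{\Large\bf Tridiagonal algebras and the classification\\[2mm] of boundary quantum groups}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\centerline{\bf Abstract}
\smallskip
The tridiagonal ($q$-Onsager) algebra is the basic example of a boundary symmetry inside a quantum affine algebra. We determine which other algebras can play this role. For every symmetrizable Kac--Moody algebra and every $q$ not a root of unity, a coideal subalgebra with saturated Cartan part and no chiral generator is shown to be generated by elements of Letzter--Kolb type. For $q>0$, every saturated self-adjoint coideal subalgebra is, up to its Cartan part, a quantum symmetric pair of a Levi subalgebra. No classical limit, $K$-matrix or finite generation is assumed. The results apply to the symmetry algebra of an arbitrary unitary reflection amplitude, and yield the reflection equation from symmetry alone. For sine-Gordon solitons with finitely many boundary states, only the tridiagonal and the augmented tridiagonal structures can occur beyond the topological charge.

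\smallskip
{\small PACS: 02.20.Uw; 02.30.Ik; 11.30.-j; 11.55.Ds}

\section{Introduction}

Many integrable models on the line carry an action of a quantum affine algebra $U$, whose coproduct describes how the charges act on several particles. In the presence of a boundary only a subalgebra $C$ survives. A surviving charge has to remain conserved when one more particle is added far from the boundary. This leads to the condition
\begin{equation}\label{coideal}
\Delta(C)\subset C\ot U .
\end{equation}
A subspace satisfying (\ref{coideal}) will be called a coideal,\footnote{The antipode exchanges these right coideals with the left coideals used in \cite{Bas}.} and coideal subalgebras of this origin are known as boundary quantum groups \cite{MN,DM}. For the sine-Gordon model and the XXZ chain with the usual integrable boundary conditions, Baseilhac \cite{Bas} showed that the generators of $C$ obey the tridiagonal relations of Terwilliger \cite{Ter}. He also observed that the integrable boundary conditions then known, including dynamical ones, come from representations of these relations. The example was later included in Kolb's theory of quantum symmetric Kac--Moody pairs \cite{Ko}, which extends the work of Letzter \cite{Let}. All these algebras were found by construction, and one would like to know whether there are others.

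We show here that under natural hypotheses there are none. The hypotheses concern only the Cartan elements and the single Chevalley generators contained in $C$, and they hold automatically for the symmetry of a unitary boundary scattering. The diagram involution, the form of the generators and their finite number are all derived. The proof covers affine and indefinite Kac--Moody algebras and every $q$ which is not a root of unity. This includes $|q|=1$, the case of massive field theories.

The general structure theorem is proved in Section 2. In Section 3 it is applied to self-adjoint coideal subalgebras, and the Satake diagrams and parameter conditions of \cite{Ko} are recovered. Section 4 treats unitary reflection amplitudes for all untwisted affine types. The XXZ chain and the sine-Gordon model with a dynamical boundary are examined in Section 5. The last Section lists what is left open.

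\section{Coideal structure and generators}

In finite type, coideal subalgebras containing the whole Cartan part have been classified by Kharchenko, Heckenberger, Schneider and Kolb \cite{Kh,HS,HK2}. Those inside a Borel part are treated in \cite{HK1}, and generating systems for more general ones in \cite{Vo}. Quantum symmetric pairs generally belong to neither of the first two classes. Their known uniqueness theorems, \cite[Section 7]{Let} in finite type and \cite{Lu} for Yangians, prescribe a symmetric subalgebra as the classical limit. Below we use two tools familiar from \cite{Let,HS}, namely skew derivations and the adjoint action of a Levi subalgebra, but no limit is taken.

Let $(a_{ij})_{i,j\in I}$ be a generalized Cartan matrix, not necessarily indecomposable, and let $d_i$ be positive integers with $d_ia_{ij}=d_ja_{ji}$. Let $\Lambda$ be a lattice with an integral symmetric form, containing elements $\al_i$ such that $(\al_i,\al_j)=d_ia_{ij}$. The $\al_i$ may be linearly dependent, so that loop algebras are included. Note that
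\begin{equation}\label{norm}
(\al_i-\al_j,\al_i-\al_j)>0\qquad\mbox{for } i\neq j .
\end{equation}
Fix $q\in\C^\times$, not a root of unity, and put $q_i=q^{d_i}$. The Hopf algebra $U$ is generated by $e_i,f_i$ and group-like elements $k_\la$, $\la\in\Lambda$. With $k_i=k_{\al_i}$, we have $k_0=1$ for $0\in\Lambda$, $k_\la k_\mu=k_{\la+\mu}$ and
\begin{gather}
k_\la e_ik_\la^{-1}=q^{(\la,\al_i)}e_i,\qquad k_\la f_ik_\la^{-1}=q^{-(\la,\al_i)}f_i,\qquad
e_if_j-q^{-(\al_i,\al_j)}f_je_i=\delta_{ij}\frac{k_i^2-1}{q_i-q_i^{-1}},\label{rel}\\
\Delta(e_i)=e_i\ot1+k_i\ot e_i,\qquad \Delta(f_i)=f_i\ot1+k_i\ot f_i .\nonumber
\end{gather}
The usual generators are $e_i$ and $F_i=f_ik_i^{-1}$. Let $U^+,U^-,U^0$ be generated by the $e_i$, the $f_i$ and the $k_\la$ respectively. As in \cite{Lus}, $U^\pm$ are free algebras modulo the radical of the standard bilinear form. This amounts to the $q$-Serre relations \cite[33.1]{Lus}, \cite[Theorem 15]{Ros}. For $Y\subset I$, the Levi subalgebra $U_Y$ is generated by $U^0$ and the $e_i,f_i$ with $i\in Y$. We write $\ad(h)x=h_{(1)}xS(h_{(2)})$.

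Multiplication $U^+\ot U^-\ot U^0\to U$ is bijective. We call the $e_i$ and $f_i$ \emph{letters}, and grade the space $U$ by the number of occurrences of each letter in an ordered monomial. The coproduct respects this multigrading. Let $\xi_i^+$ (resp.\ $\xi_i^-$) be the linear form which equals $1$ on all $e_ik_\la$ (resp.\ $f_ik_\la$) and vanishes in the other multidegrees. The \emph{derivations} $\partial_i^\pm=(\id\ot\xi_i^\pm)\Delta$ remove one letter and preserve every coideal. One has $\partial_i^\pm U^\pm\subset U^\pm k_i$ and, for $x\in U^+$ and $y\in U^-$,
\[
\partial_i^+(xyk_\la)=\partial_i^+(x)\,yk_\la,\qquad \partial_i^-(xyk_\la)=x\,\partial_i^-(y)k_\la .
\]
These formulae and the non-degeneracy of the form \cite[1.2.15]{Lus} give
\begin{equation}\label{der}
\partial_j^-\partial_i^+=q^{-(\al_i,\al_j)}\partial_i^+\partial_j^-,\qquad
\bigcap_i\ker\partial_i^+=U^-U^0,\qquad \bigcap_i\ker\partial_i^-=U^+U^0 .
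\end{equation}
Thus any non-zero element is sent to a non-zero element of $U^0$ by some product of derivations. In particular, every non-zero coideal contains some $k_\la$.

\smallskip
To a coideal subalgebra $C$ we attach
\[
L=\{\la\in\Lambda:\ k_\la\in C\},\qquad X=\{i\in I:\ e_i,f_i\in C\}.
\]
Since $\partial_i^+e_i=k_i$, we have $\al_i\in L$ for $i\in X$. We say that $C$ is
\begin{itemize}
\item \emph{saturated} if $n\la\in L$ with $n\in\Z\setminus\{0\}$ implies $\la\in L$;
\item \emph{non-chiral} if it contains no element $(e_j+s)k_j^{-1}$ or $(f_j+s)k_j^{-1}$ with $j\notin X$ and $s\in\C$.
\end{itemize}
Saturation differs only by a finite extension from the customary assumption that $L$ is a group.\footnote{Let $L$ be a group and $L'=\Lambda\cap\mathbb QL$. As $C$ is a sum of $L$-weight spaces, $C'=\sum_{\mu\in L'/L}Ck_\mu$ is a coideal subalgebra. Suppose $\sum x_\mu\in U^0$, with $x_\mu\in Ck_\mu$ not all in $U^0$. A longest product of derivations not killing all the $x_\mu$ gives a non-trivial relation between the independent spaces $\C[L]k_\mu$. Hence $C'\cap U^0=\C[L']$, and $C'$ is saturated.} Non-chirality says that, outside the unbroken nodes $X$, no left-moving or right-moving Chevalley charge is conserved by itself. Some such condition is needed to exclude Borel subalgebras.

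From now on $C$ is saturated. Let $H\subset C$ be the Hopf subalgebra generated by the $e_i,f_i$ with $i\in X$ and the $k_\la$ with $\la\in L$. For $j\notin X$ put
\[
N_j^+=\ad(H)e_j\subset U^+,\qquad N_j^-=\ad(H)f_j\subset U^- .
\]
The inclusions hold because $\ad(f_i)e_j=\ad(e_i)f_j=0$ for $i\ne j$.

\begin{theorem}\label{main}
Let $C$ be a saturated non-chiral coideal subalgebra of $U$. There are subsets $J^\pm\subset I\setminus X$ and a bijection $\tau:J^-\to J^+$ with the following properties.

(i) The union $X_0$ of the components of $X$ joined to $J^-\cup J^+$ is of finite type. Let $w$ be the longest element of its Weyl group. Then $\tau$ extends to an involutive automorphism of the Dynkin diagram $J_0=X_0\cup J^-\cup J^+$, which acts as $-w$ on $X_0$.

(ii) For $j\in J_0$ one has $\al_j-\al_{\tau j}\in L$ and $\al_j+w\al_{\tau j}\in L^\perp$.

(iii) The algebra $C$ is generated by $H$ and elements
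\begin{equation}\label{gen}
b_j=(f_j+n_j+s_j)\,k_j^{-1},\qquad j\in J^-,
\end{equation}
where $n_j\neq0$ is a highest weight vector of the finite-dimensional module $N^+_{\tau j}$. The scalar $s_j$ vanishes unless $j$ belongs to
$I_{ns}=\{j\in J^-:\ \tau j=j,\ j\mbox{ is not joined to }X\}$.
\end{theorem}

In the terminology of \cite{RV}, $(X_0,\tau)$ is a compatible decoration of $J_0$, and (\ref{gen}) are the associated Letzter--Kolb generators. The proof determines $C$ degree by degree, where only the letters outside $X$ are counted.

\medskip\noindent{\bf Degree zero.}
Let $U_{m,n}$ be spanned by the ordered monomials with $m$ letters $e_j$ and $n$ letters $f_j$, $j\notin X$. We call $m+n$ the \emph{degree}. Then $U_{0,0}=U_X$, each $U_{m,n}$ is a $U_X$-bimodule, and bidegrees add under multiplication up to terms of lower degree. Let $G_n$ be the space of degree $n$ components of the elements of $C$ of degree at most $n$. The sum of the $G_n$ is stable under all derivations.

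The coalgebra $U_X$ is the direct sum of the subcoalgebras $Hk_\la$, $\la\in\Lambda/L$. So $C\cap U_X$ is the sum of the coideals $C\cap Hk_\la$. A non-zero one contains a group-like element, which forces $\la\in L$. Therefore
\begin{equation}\label{G0}
G_0=C\cap U_X=H .
\end{equation}

\noindent{\bf Degree one.}
We first need the following fact.

\begin{lemma}\label{simple}
The $H$-module $N_j^+$ is simple, and its only vectors killed by all $\ad(f_i)$, $i\in X$, are the multiples of $e_j$. The symmetric statement holds for $N_j^-$. If $j\neq l$ and $\al_j-\al_l\in L$, then $N_j^+\not\cong N_l^+$ and $N_j^-\not\cong N_l^-$.
\end{lemma}

Indeed, let $x\in N_j^+$ be multihomogeneous and killed by these $\ad(f_i)$. Since $\ad(f_i)x$ is a non-zero multiple of $[F_i,x]k_i$, the commutator formula \cite[3.1.6]{Lus} shows that both of Lusztig's derivatives $r_i(x)$ and ${}_ir(x)$ vanish for $i\in X$. So $x$ is orthogonal to every word which begins or ends with a letter of $X$. As $x$ has exactly one letter outside $X$, it lies in the radical unless it is a multiple of $e_j$. Every non-zero submodule therefore contains $e_j$. The anti-automorphism $e_i\leftrightarrow f_i$, $k_\la\mapsto k_\la$ gives the statement for $N_j^-$. Finally, an isomorphism would identify the extreme weights on $L$. Then $\al_j-\al_l\in L\cap L^\perp$, which contradicts (\ref{norm}).\hfill$\square$

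\smallskip
Let $\pr:U\to U_X$ be the projection on degree zero. It is a map of coalgebras and of $U_X$-bimodules. Hence $\delta=(\id\ot\pr)\Delta$ makes $U$ a right Hopf module over $U_X$. Recall that a Hopf module is freely generated by its coinvariants \cite[Theorem 1.9.4]{Mon}. So multiplication identifies $Z\ot U_X$ with $U$, where
\[
Z=\{x\in U:\ \delta(x)=x\ot1\}.
\]
The space $Z$ is bigraded and $\ad(U_X)$-stable, and it contains $e_j,f_j$ for $j\notin X$. The identity $hx=\ad(h_{(1)})(x)\,h_{(2)}$ gives $U_Xe_jU_X=N_j^+U_X$, and likewise for $f_j$. Thus the part of $Z$ of degree at most one is $\C\oplus\bigoplus_j(N_j^+\oplus N_j^-)$.

The comodule $C$ is the direct sum, over $\la\in\Lambda/L$, of the spaces $C_\la=\{x\in C:\delta(x)\in C\ot Hk_\la^{-1}\}$. Each $C_\la k_\la$ is a Hopf module over $H$. Consequently
\begin{equation}\label{dec}
C=\bigoplus_{\la\in\Lambda/L}Z_\la\ot Hk_\la^{-1},\qquad Z_\la=\{z\in Z:\ zk_\la^{-1}\in C\}.
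\end{equation}
Each $Z_\la$ is $\ad(H)$-stable, because $k_\la$ normalizes $H$. Let $Y_\la$ be the $H$-module formed by the degree one components of the elements of $Z_\la$ of degree at most one. Then $G_1=\bigoplus_\la Y_\la\ot Hk_\la^{-1}$.

Suppose that such an element $z$ has a non-zero component $x\in N_j^\pm$. As $x\in Z$, it is killed by all derivations other than $\partial_j^\pm$. So $\partial_j^\pm(zk_\la^{-1})$ is a non-zero element of $C\cap Hk_jk_\la^{-1}$, and (\ref{G0}) gives $\al_j\in\la+L$. Hence
\[
Y_\la\ \subset\bigoplus_{\al_j\in\la+L}N_j^-\ \oplus\bigoplus_{\al_j\in\la+L}N_j^+ .
\]
By Lemma \ref{simple}, each of these two sums is semisimple and multiplicity free. If $Y_\la$ met one of them non-trivially, it would contain some $e_j$ or $f_j$, against non-chirality. So $Y_\la$ is the graph of an isomorphism between submodules of the two sums. In other words, it is a direct sum of graphs of isomorphisms
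\[
\phi_j:\ N_j^-\longrightarrow N_{\tau j}^+ .
\]
Letting $\la$ vary, this defines $J^\pm$ and $\tau$. We also obtain
\begin{equation}\label{G1}
G_1\cap U_{1,0}=G_1\cap U_{0,1}=0 ,
\end{equation}
as well as elements $b_j\in C$ of the form (\ref{gen}), with $n_j=\phi_j(f_j)$.

Let $l=\tau j$. Being isomorphic to $N_j^-$, the module $N_l^+$ has a highest weight vector. We may take it multihomogeneous, of weight $\al_l+\beta$ with $\beta$ a non-negative combination of the roots of $X$. It generates $N_l^+$, which is thus finite-dimensional. Hence $(\al_i,\beta)\geq-(\al_i,\al_l)\geq0$ for $i\in X$. On a component of $X$ joined to $l$, the numbers $(\al_i,\beta)$ are not all zero. For an indecomposable Cartan matrix $A$ of affine or indefinite type, $v\geq0$ and $Av\geq0$ imply $Av=0$ \cite[Theorem 4.3]{Kac}. So this component is of finite type. The same argument applies to $j$.

The highest weight of $N_l^+$ is then $w\al_l$, and comparison of the two modules gives
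\begin{equation}\label{sim}
\al_j-\al_l\in L,\qquad \al_j+w\al_l\in L^\perp .
\end{equation}
Since $w$ is an involution fixing $L^\perp$ pointwise, (\ref{sim}) is symmetric in $j$ and $l$. If it holds for $(j,l)$ and for $(j,l')$, then $\al_l-\al_{l'}\in L\cap L^\perp$, so $l=l'$ by (\ref{norm}). Thus $\tau$ extends to an involution of $J^-\cup J^+$. Extend it by $-w$ on $X_0$; then (ii) holds. For $i\in J_0$ put $\theta_i=-w\al_{\tau i}$. We have $\al_i+\theta_i\in L$ and $\al_i-\theta_i\in L^\perp$, whence
\[
2(\al_i,\al_j)-2(\al_{\tau i},\al_{\tau j})=(\al_i+\theta_i,\al_j-\theta_j)+(\al_i-\theta_i,\al_j+\theta_j)=0 .
\]
This proves (i). Taking an $L$-weight component of $b_j$, we may assume that $s_j=0$ unless $\al_j\in L^\perp$. By (\ref{sim}) and the uniqueness of $l$, the latter condition is equivalent to $j\in I_{ns}$.

\medskip\noindent{\bf Higher degrees.}
It remains to exclude further generators. This rests on the next lemma, an analogue of Goursat's lemma which exploits the commutation of the two families of derivations. The auxiliary space $\cD$ equals $\C$ here, and will carry boundary degrees of freedom in Section 5. Let $p$ be the projection of $U$ on $\bigoplus_nU_{0,n}$.

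\begin{lemma}\label{goursat}
Let $\cD$ be a vector space, and let $\bigoplus_nG_n\subset\cD\ot U$ be graded by the degree and stable under all derivations. Assume that $G_1$ meets $\cD\ot U_{1,0}$ and $\cD\ot U_{0,1}$ trivially. Then $p$ is injective on every $G_n$, and a letter outside $X$ which does not occur in $G_1$ occurs in no $G_n$.
\end{lemma}

To prove this, note first that $G_n$ meets $\cD\ot U_{n,0}$ and $\cD\ot U_{0,n}$ trivially for all $n\geq1$. Indeed, derivations would bring a non-zero element of such an intersection down to degree one.

Let $0\ne x\in G_n$ with $p(x)=0$. Every component of $x$ contains a letter $e_j$ with $j\notin X$, and the $\partial_i^-$ preserve this property. Apply them as long as the result can be kept non-zero. By (\ref{der}) we reach a non-zero element of $G_m\cap(\cD\ot U_{m,0})$ with $m\geq1$, which is impossible.

Call a letter \emph{forbidden} if it lies outside $X$ and does not occur in $G_1$. Suppose that some $x\in G_n$ contains a forbidden letter, and choose $x$ and $n$ so that the longest monomial of $x$ is as short as possible. Then $n\geq2$, and no derivative of $x$ contains a forbidden letter. If $f_l$ is forbidden, (\ref{der}) gives
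\[
\partial_i^+\partial_l^-x=q^{(\al_i,\al_l)}\partial_l^-\partial_i^+x=0\qquad\mbox{for all }i\in I .
\]
Hence $\partial_l^-x\in G_{n-1}\cap(\cD\ot U_{0,n-1})=0$. In the same way $\partial_l^+x=0$ if $e_l$ is forbidden. Let $x'$ be the sum of the multihomogeneous components of $x$ which contain a forbidden letter. The derivation attached to a forbidden letter kills both $x$ and $x-x'$. For any other derivation $\partial$, the element $\partial x'$ is the forbidden part of $\partial x$, which is zero. So $x'$ is killed by all derivations and lies in $\cD\ot U^0$, a contradiction.\hfill$\square$

\smallskip
We can now finish the proof of Theorem \ref{main}. Let $D$ be the algebra generated by $H$ and the $F_j$, $j\in J^-$. It is spanned by the products of a word in the $e_i$ ($i\in X$), a word in the $F_i$ ($i\in X\cup J^-$) and some $k_\la$ ($\la\in L$). The spaces $Dk_\mu$, $\mu\in\Lambda/L$, are therefore linearly independent. Each of them is a coideal.

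Let $x\in G_n$. By (\ref{G1}) and Lemma \ref{goursat} we can write $p(x)=\sum_\mu y_\mu$ with $y_\mu\in Dk_\mu\cap U_{0,n}$. If $y_\mu\neq0$, some product $\partial$ of derivations sends it to a non-zero element of $U^0$. This product removes $n$ letters $f_j$ with $j\notin X$. Hence
\[
\sum_\nu\partial y_\nu=\partial x\in G_0=H\subset D ,
\]
which forces $\mu\in L$. So $p(x)$ is a sum of products $h_0F_{j_1}h_1\cdots F_{j_n}h_n$ with $h_a\in H$ and $j_a\in J^-$. Replace each $F_j$ by $b_j$. The result lies in $C$, and its degree $n$ component has the same image under $p$ as $x$. By injectivity this component equals $x$. Induction on $n$ proves (iii).\hfill$\square$

\section{Self-adjointness and Satake diagrams}

In this Section $q>0$. The compact real form of $U$ is given by the antilinear anti-automorphism with $e_i^*=f_i$ and $k_\la^*=k_\la$, which commutes with $\Delta$. For compact Lie groups, Karolinsky's classification of Poisson homogeneous spaces \cite{Kar} suggests that symmetric subgroups of Levi subgroups should appear. The quantum homogeneous spaces of $SU_q(2)$ were classified by Tomatsu \cite{To}. The following result holds for all symmetrizable Kac--Moody algebras.

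\begin{theorem}\label{star}
Let $C=C^*$ be a saturated coideal subalgebra. Then $C$ is non-chiral, and the data of Theorem \ref{main} satisfy $J^+=J^-$ together with:

(S1) If $j\in J^-$ and $\tau j=j$, the height of $w\al_j-\al_j$ in the root lattice of $X_0$ is even.

(S2) If $j\in J^-$, $\tau j\neq j$, and $j$ is joined neither to $\tau j$ nor to $X$, then $n_j=c_je_{\tau j}$ with $c_j=c_{\tau j}$.

(S3) If $s_j\neq0$, then $a_{ij}$ is even for all $i\in I_{ns}$.
\end{theorem}

With Theorem \ref{main}(i), condition (S1) says that $(X_0,\tau)$ is an admissible pair, or Satake diagram, on $J_0$ \cite[Definition 2.3]{Ko}. Conditions (S2) and (S3) are the constraints on the parameters of a quantum symmetric pair \cite[Section 5]{Ko}, \cite[Section 5]{BaK}. Thus $C$ is generated by a quantum symmetric pair coideal subalgebra for $J_0$, by the full quantum group of $X\setminus X_0$, which is not joined to $J_0$, and by the $k_\la$ with $\la\in L$. In the converse direction, Kolb has shown for connected $J_0$ and generic $q$ that all these diagrams and parameters give coideal subalgebras with the prescribed Cartan part \cite[Sections 5 and 6]{Ko}.

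\medskip\noindent{\bf Non-chirality.}
Suppose that $C$ contains a chiral element for some $j\notin X$. Taking the adjoint if necessary, we may assume that it is $y=(f_j+s)k_j^{-1}$. From (\ref{rel}) one finds
\[
(q_j-q_j^{-1})\,(y^*y-q_j^2\,yy^*)=1-\big(1+q_j(q_j-q_j^{-1})^2|s|^2\big)k_j^{-2}.
\]
The coefficient of $k_j^{-2}$ does not vanish. By saturation $k_j\in C$, so $f_j,e_j\in C$, which contradicts $j\notin X$. Theorem \ref{main} therefore applies.

The antilinear involution $\sigma(z)=k_\la^{-1}z^*k_\la$ preserves $Z_\la$, and
\begin{equation}\label{sigma}
\sigma\circ\ad(h)=\ad\big(k_\la^{-1}S(h)^*k_\la\big)\circ\sigma .
\end{equation}
It preserves $Y_\la$ and exchanges $N_j^+$ with $N_j^-$. Hence $J^+=J^-$.

\medskip\noindent{\bf Condition (S1).}
Let $\tau j=j$ and $\la=\al_j$. The graph of $\phi_j$ is $\sigma$-stable, so $\Gamma=\sigma\phi_j$ is an antilinear involution of $N_j^-$. We omit the symbol $\ad$ and write $\sim$ for equality up to a positive factor. By (\ref{sigma}), $\Gamma$ reverses weights. Since $S(f_i)^*=-e_ik_i^{-1}$, we also have $\Gamma f_ix\sim-e_i\Gamma x$ for every weight vector $x$.

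Let $v=f_j$ be the highest weight vector. Its weight $\mu$ satisfies $w\mu=-\mu$ on $L$. A reduced word $(i_1,\dots,i_r)$ for $w$ gives the lowest weight vector $v'=f_{i_1}^{a_1}\cdots f_{i_r}^{a_r}v$, where each power is taken maximal. Because $w\mu=-\mu$, the reversed word gives the same exponents in reversed order. The quantum Verma identities \cite[39.3.7]{Lus} state that such extremal monomials, written with divided powers, do not depend on the reduced word. So $v'\sim f_{i_r}^{a_r}\cdots f_{i_1}^{a_1}v$. Write $\Gamma v=av'$ and $m=a_1+\dots+a_r$. Then
\[
v=\Gamma^2v\sim(-1)^m|a|^2\,e_{i_1}^{a_1}\cdots e_{i_r}^{a_r}f_{i_r}^{a_r}\cdots f_{i_1}^{a_1}v\sim(-1)^mv ,
\]
the last step being a succession of $U_{q_i}(sl_2)$ computations on extremal vectors. Hence $m$, which is the height of $w\al_j-\al_j$, is even.

\medskip\noindent{\bf Condition (S2).}
Put $l=\tau j$. The modules $N_j^+$ and $N_l^+$ are one-dimensional, $q_j=q_l$ and $k_jk_l^{-1}\in H$. A direct computation gives
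\[
[b_j,b_l]\in\frac{c_l-c_j}{q_j-q_j^{-1}}\,k_j^{-1}k_l^{-1}+H .
\]
The vector $\al_j+\al_l$ lies in $L^\perp$ and has positive norm, so it is not in $L$. Therefore $c_j=c_l$.

\medskip\noindent{\bf Condition (S3).}
Let $i,j\in I_{ns}$ with $a_{ij}$ odd. We must show that $s_j=0$. Write $b_i=\beta_i+s_ik_i^{-1}$ with $\beta_i=(f_i+c_ie_i)k_i^{-1}$, and similarly for $j$. The element $b_i^*-q_i^2\bar c_ib_i$ of $C$ contains no $f_i$. It vanishes, because $C$ is non-chiral and $\al_i\notin L$. After multiplying $e_i$ and $f_i$ by opposite phases, we may thus assume that $c_i=q_i^{-2}$ and that $s_i$ is real.

We first recall the spectrum of $b_i$, following Koornwinder \cite{Koo}. The function $[t]=(q_i^t-q_i^{-t})/(q_i-q_i^{-1})$ is an increasing bijection of $\mathbb R$. Put $s_i=q_i^{-1/2}[t]$. One has
\begin{equation}\label{cop}
\Delta(b_i)=b_i\ot k_i^{-1}+1\ot\beta_i .
\end{equation}
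Tensoring an eigenvector of eigenvalue $x$ with the two-dimensional module therefore produces the two roots $y$ of $(y-q_ix)(y-q_i^{-1}x)=q_i^{-1}$. For $x=q_i^{-1/2}[t']$ these are $q_i^{-1/2}[t'\pm1]$. On odd tensor powers, and hence on any finite-dimensional module with odd weights, the eigenvalues of $b_i$ are thus $q_i^{-1/2}[t+m]$ with $m$ odd. None of them equals $s_i$.

Let $U_{(i)}$ be generated by $e_i,f_i,k_i^{\pm1}$. It acts on $U$ from the right by $y\triangleleft h=S(h_{(1)})yh_{(2)}$. Since $\beta_j$ is a combination of $S(e_j)$ and $S(f_j)$, the $q$-Serre relations show that it generates a finite-dimensional module. The weights of this module are odd. Choose a basis $(y_a)$ and define a matrix representation $\varrho$ by $y_a\triangleleft h=\sum_b\varrho(h)_{ab}y_b$. By (\ref{cop}),
\[
y_ab_i=b_i\,(y_a\triangleleft k_i^{-1})+y_a\triangleleft\beta_i .
\]
Let $\ell$ and $r$ be the commuting operators of left and right multiplication by $b_i$. Cramer's rule gives
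\[
\chi(\ell,r)\,\beta_j=0,\qquad\mbox{where}\quad\chi(x,y)=\det\big(y-x\varrho(k_i^{-1})-\varrho(\beta_i)\big).
\]
Hence $\chi(\ell,r)b_j=s_j\chi(\ell,r)k_j^{-1}$ belongs to the coideal $C\cap U_{(i)}k_j^{-1}$. If this coideal were non-zero, some $m\al_i-\al_j$ would lie in $L$. As $\al_i\in L^\perp$, this would give $a_{ij}=2m$. So $\chi(\ell,r)b_j=0$. Applying the counit we get $s_j\det(s_i-\varrho(b_i))=0$, and the determinant is non-zero. This completes the proof of Theorem \ref{star}.\hfill$\square$

\section{Related reflection problem}

Given a quantum symmetric pair, its intertwiners solve the reflection equation of Cherednik and Sklyanin \cite{Cher,Skl}; see \cite{DM,AV}. Here we start from an arbitrary unitary amplitude and let the classification supply the algebra.

Let $U$ be an untwisted quantum loop algebra, so that $\Lambda$ is the affine root lattice modulo the null root. Let $(V,\pi)$ and $(V',\pi')$ be non-trivial finite-dimensional irreducible modules of type 1, equipped with scalar products. Denote by $(V_u,\pi_u)$ the twist of $V$ by $e_i\mapsto ue_i$, $f_i\mapsto u^{-1}f_i$ for all $i$. We consider two regimes:

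\smallskip
(M) \emph{massive field theory}: $q$ is arbitrary and $u$ runs over the positive reals;

(S) \emph{spin chain}: $q>0$, $\pi$ and $\pi'$ are $*$-representations, and $u$ runs over the unit circle.

\smallskip\noindent
Let $K(u):V\to V'$ be any family of unitary maps. No regularity in $u$ is required. We call $x\in U$ \emph{conserved} if
\begin{equation}\label{cons}
(K(u)\ot1)\ (\pi_u\ot\id)\Delta(x)=(\pi'_{1/u}\ot\id)\Delta(x)\ (K(u)\ot1)\qquad\mbox{for all }u .
\end{equation}
The second tensor factor represents spectator particles. By coassociativity the conserved elements form a coideal subalgebra $C_K$.

Two standard facts will be used. First, for all but finitely many values of $u/v$, the module $V_u\ot V'_v$ is irreducible and is mapped isomorphically to $V'_v\ot V_u$ by a rational matrix $\check R(u/v)$ \cite{KS,Ch}. Second, a finite-dimensional irreducible module stays irreducible under $U^-U^0$ \cite[Proposition 3.5]{HJ}.

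\begin{theorem}\label{refl}
The algebra $C_K$ is described by Theorem \ref{main}, with $X=\emptyset$, in regime (M), and by Theorem \ref{star} in regime (S). Suppose that $C_K$ lies in no $U_Y$ with $Y\neq I$. In regime (M), suppose also that it acts irreducibly on some $V_u$. Then, for $(u,v)$ outside a proper algebraic subset, the reflection equation
\begin{equation}\label{RE}
\check R(u/v)\,K_1(v)\,\check R(1/uv)\,K_1(u)=\varphi(u,v)\,K_1(u)\,\check R(1/uv)\,K_1(v)\,\check R(u/v)
\end{equation}
holds with a scalar $\varphi$. Here $K_1=K\ot1$, and each $\check R$ is that of the pair of modules on which it acts. If $V'=V$ and $\check R(1)=1$, then $\varphi=1$.
\end{theorem}

The element $k_\la$ is conserved if and only if every $K(u)$ matches its eigenspaces in $V$ and $V'$. These are also the eigenspaces of $k_{n\la}$ for $n\ne0$, so $C_K$ is saturated. In regime (S), the adjoint of (\ref{cons}) shows that $C_K^*=C_K$. In regime (M), applying the counit to (\ref{cons}) gives
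\begin{equation}\label{norms}
\|\pi_u(x)\|=\|\pi'_{1/u}(x)\|\qquad\mbox{for }x\in C_K .
\end{equation}
All the $e_j$ and $f_j$ act non-trivially on $V$, because the diagram is connected. For $x=(e_j+s)k_j^{-1}$ and $u\to\infty$, only the left-hand side of (\ref{norms}) is unbounded. The same happens for $x=(f_j+s)k_j^{-1}$ and $u\to0$. Hence $X=\emptyset$ and $C_K$ is non-chiral. This proves the first assertion.

Under the further hypotheses we have $X\cup J^-\cup J^+=I$. We claim that $X\cup J^-=I$. In regime (S) this is part of Theorem \ref{star}. In regime (M), suppose that $j\in J^-$ and $\tau j\notin J^-$. As $\tau$ is an automorphism of the affine diagram, $j$ and $\tau j$ have the same coefficient in the null root. So there is a homomorphism $\Lambda\to\Z$ with value $1$ on $\al_{\tau j}$, $-1$ on $\al_j$ and $0$ on the other simple roots. It grades $V$ non-trivially. The generator $b_j$ has degree $1$ and all the other generators have degree $0$. The top degree is then a proper $C_K$-submodule of every $V_u$, contrary to the hypothesis.

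The rest follows the arguments of \cite{DM,AV}. Choose $v_0$ such that $V\ot V_{v_0}$ is irreducible. The $F_i$ alone act irreducibly on it. Otherwise their proper invariant subspaces of some dimension would form a non-empty projective variety stable under the Cartan torus, and a fixed point of the torus would be a $U^-U^0$-submodule. On $V_t\ot V_{tv_0}$, the operators $tb_j$ ($j\in J^-$) and $tF_i$ ($i\in X$) tend to these $F_i$ as $t\to0$. Irreducibility is a Zariski open condition. Hence $C_K$ acts irreducibly on $V_u\ot V_v$ outside a proper algebraic subset. By (\ref{cons}), the two products in (\ref{RE}) are invertible $C_K$-maps from $V_u\ot V_v$ to $V'_{1/u}\ot V'_{1/v}$. So they are proportional.

Finally let $V'=V$ and $\check R(1)=1$. In the same way, $V_u$ is $C_K$-irreducible for almost all $u$. Then $K(u)$ spans the solutions of a linear system whose coefficients are Laurent polynomials in $u$. After a rescaling, which does not affect (\ref{RE}), $K$ and $\varphi$ are rational. Taking determinants shows that $\varphi$ is a constant root of unity, and $u=v$ gives $\varphi=1$.\hfill$\square$

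\section{Examples}

$\bullet$ {\bf Generalized $q$-Onsager algebras}: Let $C$ be non-chiral, or self-adjoint with $q>0$, and suppose that $C\cap U^0=\C$. Then $C$ is saturated and $X=\emptyset$, while $\tau=\id$ by Theorem \ref{main}(ii) and (\ref{norm}). Hence $C$ is generated by elements
\begin{equation}\label{ons}
b_j=(f_j+c_je_j+s_j)k_j^{-1},\qquad c_j\neq0,
\end{equation}
for $j$ in a subset of $I$. These are the generators studied in \cite{Bas,DM,BB}. In every Kac--Moody type they are the only possibility once the Cartan symmetry is completely broken.

\medskip\noindent
$\bullet$ {\bf Open XXZ spin chain}: Take $I=\{0,1\}$, $d_i=1$, $\Lambda=\Z\al_1$ and $\al_0=-\al_1$. In the rest of this Section subscripts refer to nodes, and $k=k_1=k_0^{-1}$. The two elements (\ref{ons}) satisfy the tridiagonal relations $T_0=T_1=0$ \cite{Bas,Ko}, where for $j=1-i$
\begin{equation}\label{TD}
T_i(x_0,x_1)=\big[x_i,\ x_i^2x_j-(q^2+q^{-2})x_ix_jx_i+x_jx_i^2-qc_i(q+q^{-1})^2x_j\big].
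\end{equation}
Our $q^2$ is the $q$ of \cite{Bas}. For $q>0$, Theorem \ref{star} leaves a short list of saturated self-adjoint coideal subalgebras, since $L=0$ or $L=\Lambda$. Apart from $\C$, $\C[b_j]$, $U^0$, $U_{\{i\}}$ and $U$, there are only three families:
\begin{center}
\begin{tabular}{ll}
tridiagonal & the two elements (\ref{ons}),\\[1mm]
augmented tridiagonal \cite{IT} & $k^{\pm1}$ and $(f_j+c_je_{1-j})k_j^{-1}$ for $j=0,1$,\\[1mm]
$U_q(sl_2)$-invariant & $U_{\{i\}}$ and $\big(f_j+c\,\ad(e_i)^2e_j\big)k_j^{-1}$ for $j=1-i$.
\end{tabular}
\end{center}

\noindent
$\bullet$ {\bf Sine-Gordon model with a dynamical boundary}: We keep the same algebra, now with $|q|=1$. The soliton doublet \cite{BL} is $\C^2$ with
\[
\pi_u(k)=q^{\sigma_3},\quad\pi_u(e_1)=u\sigma_+,\quad\pi_u(e_0)=u\sigma_-,\quad
\pi_u(f_1)=qu^{-1}\sigma_-,\quad\pi_u(f_0)=qu^{-1}\sigma_+ .
\]
Let $M$ be a finite-dimensional Hilbert space of boundary states and $\cD=\End(M)$. Let $K(u)$, $u>0$, be any family of unitary operators on $M\ot\C^2$. After splitting $M$ into orthogonal summands, we may assume that only the scalars of $\cD$ commute with all $K(u)$. Let $C\subset\cD\ot U$ be the algebra of solutions of (\ref{cons}), where $\pi'=\pi$ and $\Delta$ acts on the factor $U$. Particular models of this kind were constructed in \cite{BK,Bas}.

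\begin{theorem}\label{SG}
One of the following holds. Here $g\in\cD$ is unitary, $g_1=g_0^{-1}=g$, $\mathsf s_i\in\cD$ and $c_i\in\C^\times$.

(a) $C=\C$, or $C$ is generated by the topological charge $(g\ot k)^{\pm1}$.

(b) $C$ is generated by the two elements $A_i=1\ot(f_i+c_ie_i)k_i^{-1}+\mathsf s_i\ot k_i^{-1}$. Both the charges $A_0,A_1$ and the boundary operators $\mathsf s_0,\mathsf s_1$ satisfy the tridiagonal relations $T_0=T_1=0$.

(c) $C$ is generated by $(g\ot k)^{\pm1}$ and the two elements of augmented type
\[
A_i=1\ot f_ik_i^{-1}+c_i\,g_i^{-2}\ot e_{1-i}k_i^{-1}+\mathsf s_i\ot k_i^{-1}.
\]
\end{theorem}

We use the grading of Section 2 with $X=\emptyset$. The algebra $C$ is stable under $(\id\ot\xi)\Delta$ for every linear form $\xi$ on $U$. In particular it is stable under the derivations, and it is the sum of its intersections with the spaces $\cD\ot U^+U^-k^n$. The formulae
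\[
k^\dagger=k^{-1},\qquad e_i^\dagger=e_{1-i},\qquad f_i^\dagger=q^{-2}f_{1-i}
\]
define an antilinear anti-automorphism of $U$ which commutes with $\Delta$. For $u>0$, $\pi_u$ turns it into the Hermitian adjoint. So $C^\dagger=C$.

In degree zero, $G_0=\bigoplus_n\cD_n\ot k^n$, where $g\in\cD_n$ means that $g\ot q^{n\sigma_3}$ commutes with all $K(u)$. Since $\cD_n^\dagger\cD_n\subset\cD_0=\C$, a non-zero $\cD_n$ is spanned by a unitary $g$. If $n\ne0$, choose a function $\psi:\C^\times\to\C^\times$ with $\psi(q^nt)=q\psi(t)$. Then $\psi(g\ot q^{n\sigma_3})=\psi(g)\ot q^{\sigma_3}$, so $\cD_1\neq0$. Hence either $G_0=\C$, or $G_0=\C[\kappa^{\pm1}]$ for some $\kappa=g\ot k$.

An element of $C$ of degree at most one is a sum of elements of $C$ of the form
\[
x=\Big(\sum_{l}a_l\ot e_l+\sum_la'_l\ot f_l+\mathsf s\ot1\Big)(1\ot k^n).
\]
By (\ref{norms}), which holds here as well, the $a_l$ vanish together if and only if the $a_l'$ do. So Lemma \ref{goursat} applies. If $G_1=0$, it gives $C=G_0$, which is case (a).

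Otherwise there is such an $x$ with some $a_i'\neq0$. Its derivatives $a_l\ot k_lk^n$ and $a'_l\ot k_lk^n$ lie in $G_0$. If $G_0=\C$, this forces $x$ to be a multiple of an element $A_i$ as in (b). If $G_0=\C[\kappa^{\pm1}]$, multiply $x$ by a power of $\kappa$ so that $k^n=k_i^{-1}$. Then take its eigencomponent under conjugation by $\kappa$ which contains $f_i$. This is a multiple of an element $A_i$ as in (c). In both cases $c_i\ne0$, and the same procedure applied to $A_i^\dagger$ produces $A_{1-i}$.

Now let $x\in G_n$. Write $p(x)=\sum_a(1\ot y_a)t_a$, where $t_a\in\cD\ot U^0$ and the $y_a$ are linearly independent words of length $n$ in $F_0,F_1$. A product $\partial$ of $n$ derivations $\partial_i^-$ sends each $y_a$ to a scalar, and $\sum_a\partial(y_a)t_a=\partial x\in G_0$. By (\ref{der}) these products separate the linear combinations of the $y_a$, so all $t_a$ lie in $G_0$. Replacing $F_i$ by $A_i$ and using the injectivity of $p$, we conclude as in Section 2 that $G_0$, $A_0$ and $A_1$ generate $C$.

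It remains to prove the relations in case (b). For free variables $\mathsf s_0,\mathsf s_1$ one has
\begin{equation}\label{coact}
T_i(A_0,A_1)=T_i(\mathsf s_0,\mathsf s_1)\ot k_i^{-2}.
\end{equation}
Indeed, the difference of the two sides has degree at most three in the $\mathsf s_l$. It vanishes under the substitution $\mathsf s_l\mapsto\beta_l=(f_l+c_le_l)k_l^{-1}$, because then $A_l=\Delta(\beta_l)$ and the $\beta_l$ satisfy the tridiagonal relations. The words of length at most three in $\beta_0,\beta_1$ are linearly independent, as are those in $F_0,F_1$. So the difference vanishes identically. For the actual boundary operators, (\ref{coact}) is an element of $C\cap(\cD\ot k_i^{-2})$. This space is zero, since $G_0=\C$.\hfill$\square$

\smallskip
Thus a unitary boundary which violates the topological charge, but conserves a single non-scalar element of $\cD\ot U$, must carry a representation of the tridiagonal algebra. The pattern observed in \cite{Bas} on known examples holds in this generality, and integrability of the boundary need not be assumed.

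\section{Concluding remarks}

The structure of a boundary quantum group is fixed by its elements of degree one. The commutation of the two families of derivations forbids generators of higher degree. The positivity (\ref{norm}) then produces a diagram involution, and self-adjointness turns it into a Satake diagram. Neither step depends on the type of the Cartan matrix.

Several questions are not settled here. Chiral coideal subalgebras, which include the symmetries of triangular $K$-matrices, are not classified. When no real structure is imposed, Theorem \ref{main} gives the necessary form of the generators, but we have not listed the decorations and parameters which actually occur. The generalized Satake diagrams of \cite{RV} and the exceptional boundary parameters of \cite{BB} show that (S1) and (S3) can fail in that setting. Finally, the arguments do not cover roots of unity, where weights are no longer separated by the $k_\la$, nor infinite-dimensional spaces of boundary states.

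\end{document}
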